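\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em,itemsep=3pt}
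\title[Akizuki--Nakano vanishing and indefinite curvature]
{Akizuki--Nakano vanishing for line bundles with indefinite curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the Akizuki--Nakano vanishing theorem to line bundles whose curvature has negative eigenvalues, without any pinching assumption. On a compact K\"ahler $n$-fold, we show that $H^{p,q}(X,L^{-1})=0$ if the curvature of $L$ is $(\min\{p,q\}+1)$-positive in the sense of G\aa rding on every tangent subspace of codimension $\max\{p,q\}$. This contains the theorem of Girbau and Gigante for semipositive bundles. For a uniformly $t$-positive bundle, i.e.\ one for which any $t+1$ curvature eigenvalues have positive sum, it gives vanishing for $q\le n-(t+1)(p+1)$. For each $p$ and $t$ and all sufficiently large $n$, we prove that this is the exact range. In particular, the range $p+q<n-t$ of the semipositive case is not valid for uniformly $t$-positive bundles. The proof deduces vanishing from two pointwise Hodge--Riemann relations. We also obtain a numerical vanishing criterion and a vanishing theorem for Griffiths positive vector bundles.
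\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $L$ be a Hermitian holomorphic line bundle on $X$ with curvature form $\theta=\ii\,\Theta(L)$. Denote by $a_1\le\dots\le a_n$ the eigenvalues of $\theta$ with respect to $\omega$. If $\theta>0$, the theorem of Akizuki and Nakano \cite{an} asserts that
\[
 H^{p,q}(X,L^{-1})=H^q(X,\Omega_X^p\otimes L^{-1})=0\qquad(p+q<n).
\]
If $\theta$ is semipositive with at least $n-t$ positive eigenvalues at each point, the theorem of Girbau \cite{girbau} and Gigante \cite{gigante} gives the same vanishing for
\begin{equation}\label{eq:girbau}
 p+q<n-t.
\end{equation}
Sommese \cite{sommese} proved the algebraic counterpart for semiample bundles.

The problem considered here is to determine what remains of these theorems when $\theta$ has negative eigenvalues.

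Counting the positive eigenvalues is not enough. Ottem \cite{ottem} found a line bundle on the flag threefold, with one negative and two positive curvature eigenvalues, for which $H^{0,1}(X,L^{-1})\ne0$. The usual remedy is a quantitative condition. Following Yang \cite{yang}, we call $L$ \emph{uniformly $t$-positive} with respect to $\omega$ if
\[
 a_1+\dots+a_{t+1}>0
\]
at every point. In this paper the reference form $\omega$ is always K\"ahler. Vanishing theorems under this condition, which has several names, appear in the work of Siu \cite{siu}, Wang \cite{wang}, and Dinew and Popovici \cite{dp}.

These results come from Bochner formulas. On $L^{-1}$-valued $(p,q)$-forms, the curvature term of the Bochner--Kodaira--Nakano formula has eigenvalues
\begin{equation}\label{eq:bkn}
 \sum_{i\notin J}a_i-\sum_{i\in I}a_i\qquad(|I|=p,\ |J|=q);
\end{equation}
see \cite[Chapter~VII]{demailly-book}. When $pq=0$, uniform $t$-positivity makes them positive throughout the range \eqref{eq:girbau}. When $p,q\ge1$, the least of them tends to $-\infty$ as $a_n\to+\infty$, so one also has to pinch the curvature. For semipositive $\theta$, pinching is achieved by replacing $\omega$ with $\theta+\varepsilon\omega$ for small $\varepsilon$. For indefinite $\theta$ this form is not a metric.

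Algebraic methods require other hypotheses. K\"uronya \cite{kuronya} proved vanishing for $p=0$ when $L$ is ample on a general complete intersection. Greb and K\"uronya \cite{gk} obtained the range \eqref{eq:girbau} when $L=\OO(D)$ for a smooth $t$-ample divisor $D$. To our knowledge, for $t\ge1$ no vanishing in a bidegree with $p,q\ge1$ was known to follow from uniform $t$-positivity alone.

\subsection{G\aa rding positivity on subspaces}
A real $(1,1)$-form on a Hermitian vector space is \emph{$r$-positive} if the elementary symmetric functions $\sigma_1,\dots,\sigma_r$ of its eigenvalues are positive. Our first main theorem gives a vanishing condition for each bidegree.

\begin{mainthm}[Vanishing]\label{main:vanishing}
Let $p,q\ge0$ and $p+q<n$. Suppose that at every point of $X$, the restriction of $\theta$ to every complex tangent subspace of codimension $\max\{p,q\}$ is $(\min\{p,q\}+1)$-positive with respect to $\omega$. Then
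\[
 H^{p,q}(X,L^{-1})=0,\qquad\text{equivalently}\qquad H^{n-p,n-q}(X,L)=0.
\]
\end{mainthm}

In terms of eigenvalues, the hypothesis reads
\begin{equation}\label{eq:hyp}
 \sigma_j\bigl(a_1,\dots,a_{n-\max\{p,q\}}\bigr)>0\qquad(1\le j\le\min\{p,q\}+1).
\end{equation}
Unlike the positivity of \eqref{eq:bkn}, it survives the addition of any semipositive form to $\theta$. For $pq=0$ it is uniform positivity. For semipositive $\theta$ it says that $\theta$ has rank greater than $p+q$, which is the hypothesis of Girbau and Gigante.

The proof does not use the Bochner--Kodaira--Nakano inequality. We show in Theorem~\ref{thm:criterion} that vanishing follows from the pointwise Hodge--Riemann relations for $\omega^{n-p-q-1}$ in bidegree $(p+1,q)$ and for $\omega^{n-p-q-1}\wedge\theta$ in bidegree $(p,q)$. These relations give an a priori estimate for all $\db$-closed forms, and they make an overdetermined first-order system elliptic. We then conclude by duality. The passage from a pointwise Hodge--Riemann relation to an $L^2$ estimate and a Hahn--Banach argument is modeled on the work of Dinh and Nguy\^en \cite{dn} on the mixed Hodge--Riemann theorem. The pointwise relation for $\omega^{n-p-q-1}\wedge\theta$ under \eqref{eq:hyp} is a theorem of Li \cite[Theorem~4.2]{li}.

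The last inequality in \eqref{eq:hyp} is sharp in the following sense.

\begin{proposition}\label{prop:sharp}
Let $p\ge0$, $d\ge1$, $q\ge3p+d$, and $n=p+q+d+1$. There is a Hermitian line bundle $L$ on a smooth projective $n$-fold $X$ with $H^{p,q}(X,L^{-1})\ne0$ and the following property. For every $\varepsilon>0$, there is a K\"ahler form on $X$ for which, at every point,
\[
 a_1=-d,\qquad a_2=\dots=a_{n-q}=\frac{p+1}{1+\varepsilon}.
\]
\end{proposition}

At $\varepsilon=0$ this $(n-q)$-tuple has $\sigma_1,\dots,\sigma_p>0$ and $\sigma_{p+1}=0$. Thus nonvanishing occurs arbitrarily close to the cone \eqref{eq:hyp}.

\subsection{Uniform positivity}
Theorem~\ref{main:vanishing} and Proposition~\ref{prop:sharp} together determine the vanishing range for uniformly positive bundles, for each $p$, once the dimension is large.

\begin{mainthm}[The range for uniformly positive bundles]\label{main:uniform}
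Let $1\le t<n$ and $0\le p,q\le n$.
\begin{enumerate}
\item If $L$ is uniformly $t$-positive and
\[
 \max\{p,q\}+(t+1)\bigl(\min\{p,q\}+1\bigr)\le n,
\]
then $H^{p,q}(X,L^{-1})=0$.
\item Assume $n\ge(2t+4)(p+1)-5$. Then $H^{p,q}(X,L^{-1})$ vanishes for every uniformly $t$-positive line bundle on every compact K\"ahler $n$-fold if and only if
\[
 q\le n-(t+1)(p+1).
\]
\end{enumerate}
\end{mainthm}

The range in (b) is $p+q<n-t(p+1)$. Compared with \eqref{eq:girbau}, exactly $tp$ degrees are lost. Hence, for every $t\ge1$, the theorem of Girbau and Gigante becomes false if its hypothesis is replaced by uniform $t$-positivity. Example~\ref{ex:seven} is a counterexample in dimension seven.

Our examples have $q$ large compared with $p$. We do not determine whether (a) is optimal in the other bidegrees, for instance when $p=q\ge1$.

\subsection{A numerical criterion and vector bundles}
The full range \eqref{eq:girbau} does hold if semipositivity is replaced by G\aa rding positivity on the whole tangent space. This condition can be checked by intersection numbers.

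\begin{corollary}\label{cor:ordinary}
Let $1\le m\le n$. Then $H^{p,q}(X,L^{-1})=0$ for $p+q<m$ under either of the following hypotheses.
\begin{enumerate}
\item The form $\theta$ is $m$-positive with respect to $\omega$ at every point.
\item For every $\tau\ge0$ and every irreducible analytic subvariety $Z\subseteq X$ with $\dim Z>n-m$, including $Z=X$,
\[
 \int_Z\bigl(c_1(L)+\tau[\omega]\bigr)^{\dim Z-n+m}\cdot[\omega]^{n-m}>0.
\]
\end{enumerate}
\end{corollary}

Line bundles with indefinite curvature also arise from positive vector bundles. For a Griffiths positive bundle $E$ on an $n$-fold $Y$ and $p+q>n$, Demailly \cite{demailly-katata} proved that $H^{p,q}(Y,E\otimes(\det E)^l)=0$ for $l$ above a bound depending on $n,p,q$. Manivel \cite{manivel} showed that $l\ge n-p+1$ suffices, even for ample $E$. Theorem~\ref{main:vanishing} gives a bound that is symmetric in $p$ and $q$.

\begin{corollary}\label{cor:bundles}
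Let $E$ be a Griffiths positive vector bundle of rank $r\ge2$ on a compact complex manifold $Y$ of dimension $n$. If $p,q\le n<p+q$ and
\[
 l\ge\frac{(r-1)\bigl(\min\{n-p,n-q\}+1\bigr)}{p+q-n},
\]
then $H^{p,q}(Y,E\otimes(\det E)^l)=0$. In particular, $l\ge\min\{n-p,n-q\}+1$ suffices in rank two.
\end{corollary}

\subsection*{Organization}
Section~\ref{sec:pre} collects the facts on G\aa rding cones and Hodge--Riemann pairs that we need. In Section~\ref{sec:criterion} we prove the vanishing criterion. Theorem~\ref{main:vanishing}, Theorem~\ref{main:uniform}(a) and the two corollaries are deduced in Section~\ref{sec:proofs}. In Section~\ref{sec:examples} we construct the examples and prove Proposition~\ref{prop:sharp} and Theorem~\ref{main:uniform}(b).

\section{Preliminaries on partial positivity}\label{sec:pre}

Let $V$ be a complex vector space of dimension $n$, and let $\omega$ be a positive $(1,1)$-form on $V$. For a form $\gamma$ of top degree, define the scalar $*\gamma$ by $\gamma=(*\gamma)\,\omega^n/n!$. All manifolds are connected.

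\subsection{G\aa rding cones and uniform positivity}
For $0\le r\le N$, put
\[
 \Gamma_r^N=\{b\in\R^N:\sigma_j(b)>0\text{ for }1\le j\le r\}.
\]
We use two standard consequences of G\aa rding's theory \cite{garding,hl}.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item The cone $\Gamma_r^N$ is convex and invariant under permutations. Increasing a coordinate of one of its elements gives another element.
\item For $r\ge1$, deleting any coordinate of an element of $\Gamma_r^N$ gives an element of $\Gamma_{r-1}^{N-1}$.
\end{enumerate}

\begin{definition}[\cite{li}]\label{def:weak}
Let $0\le l\le m\le n$. A real $(1,1)$-form on $V$ is \emph{weakly $(m,l)$-positive} if its restriction to each complex subspace of codimension $l$ is $(m-l)$-positive.
\end{definition}

Let $a_1\le\dots\le a_n$ be the eigenvalues of the form. The ordered eigenvalues of a restriction of codimension $l$ are at least $a_1,\dots,a_{n-l}$, with equality on the span of the first $n-l$ eigenvectors. By (G1), weak $(m,l)$-positivity is therefore equivalent to
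\begin{equation}\label{eq:weak}
 (a_1,\dots,a_{n-l})\in\Gamma_{m-l}^{n-l}.
\end{equation}

\begin{lemma}\label{lem:uniform}
Let $r,t\ge1$ and $N\ge(t+1)r$. If $b_1\le\dots\le b_N$ and $b_1+\dots+b_{t+1}>0$, then $b\in\Gamma_r^N$.
\end{lemma}
\begin{proof}
Put $\mu=b_{t+1}>0$ and $\delta_i=\mu-b_i\ge0$ for $1\le i\le t$. The hypothesis says that $\delta=\sum_i\delta_i$ is less than $(t+1)\mu$. Let $\mathbf 1=(1,\dots,1)$, and let $e_i$ be the coordinate vectors. For $1\le j\le r$,
\[
 \sigma_j(\mu\mathbf 1-\delta e_i)=\binom Nj\mu^{j-1}\Bigl(\mu-\frac{j\delta}N\Bigr)>0.
\]
The vector $\mu\mathbf 1-\sum_{i\le t}\delta_ie_i$ is a convex combination of the vectors $\mu\mathbf 1-\delta e_i$. Each of its coordinates is at most the corresponding coordinate of $b$. Now apply (G1).
\end{proof}

\subsection{Hodge--Riemann pairs}
Let $p+q\le n$, and let $\Omega$ be a real $(n-p-q,n-p-q)$-form. Define a Hermitian form on $\Lambda^{p,q}V^*$ by
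\begin{equation}\label{eq:Q}
 Q_\Omega(\alpha,\beta)=c_{p,q}*\bigl(\Omega\wedge\alpha\wedge\bar\beta\bigr),
 \qquad c_{p,q}=(\ii)^{p-q}(-1)^{(p+q)(p+q-1)/2}.
\end{equation}
For a real $(1,1)$-form $\lambda$, we say that $(\Omega,\lambda)$ is a \emph{Hodge--Riemann pair in bidegree $(p,q)$} if $Q_\Omega(\alpha,\alpha)>0$ for every nonzero $\alpha\in\Lambda^{p,q}V^*$ with $\Omega\wedge\lambda\wedge\alpha=0$. The classical Hodge--Riemann relations say that $(\omega^{n-p-q},\omega)$ is such a pair. We need the following extension, and only in the case $m=p+q+1$.

\begin{theorem}[Li {\cite[Theorem~4.2]{li}}]\label{thm:li}
Let $0\le l\le m\le n$, and let $\eta$ be weakly $(m,l)$-positive with respect to $\omega$. If $p+q\le m$ and $\max\{p,q\}\ge l$, then $(\omega^{n-m}\wedge\eta^{m-p-q},\omega)$ is a Hodge--Riemann pair in bidegree $(p,q)$.
\end{theorem}

\section{From Hodge--Riemann pairs to vanishing}\label{sec:criterion}

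The manifold in this section need not be K\"ahler.

\begin{theorem}\label{thm:criterion}
Let $X$ be a compact complex manifold of dimension $n$, and let $L$ be a Hermitian holomorphic line bundle with curvature form $\theta$. Let $p,q\ge0$ and $k=n-p-q-1\ge0$. Let $\Omega$ and $\lambda$ be smooth closed real forms of bidegrees $(k,k)$ and $(1,1)$. Suppose that at every point of $X$,
\begin{enumerate}
\item $(\Omega,\lambda)$ is a Hodge--Riemann pair in bidegree $(p+1,q)$;
\item $(\Omega\wedge\theta,\lambda)$ is a Hodge--Riemann pair in bidegree $(p,q)$.
\end{enumerate}
Then $H^{p,q}(X,L^{-1})=0$.
\end{theorem}

We keep these hypotheses throughout the section, and put $s=p+q$. Fix any Hermitian metric on $X$. It defines $*$, a volume form $dV$, and the $L^2$ norm $\|\cdot\|$. Let $D=D'+\db$ be the Chern connection of $L^{-1}$. Its curvature is $-\Theta(L)=\ii\,\theta$, so
\begin{equation}\label{eq:curv}
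 D'\db+\db D'=\ii\,\theta\wedge-.
\end{equation}
For forms $u,v$ with values in $L^{-1}$, let $\{u,v\}$ be the scalar form that equals $u\wedge\bar v$ in a local unitary frame. Since $D$ preserves the metric,
\begin{equation}\label{eq:leibniz}
\begin{aligned}
 \partial\{u,v\}&=\{D'u,v\}+(-1)^{\deg u}\{u,\db v\},\\
 \db\{u,v\}&=\{\db u,v\}+(-1)^{\deg u}\{u,D'v\}.
\end{aligned}
\end{equation}
We extend \eqref{eq:Q} to such forms by means of this pairing.

Let $\mathcal Z$ be the space of smooth $\db$-closed $(p,q)$-forms with values in $L^{-1}$. For an $L^{-1}$-valued form or current $u$ of bidegree $(p,q)$, set
\[
 Tu=\Omega\wedge\lambda\wedge D'u.
\]
It has bidegree $(n-q+1,n-p)$. Since $\Omega$ and $\lambda$ are closed, \eqref{eq:curv} gives
\begin{equation}\label{eq:dbarT}
 \db Tu=\ii\,\Omega\wedge\theta\wedge\lambda\wedge u\qquad\text{if }\db u=0.
\end{equation}
For a $\db$-closed form $u$, the single equation $Tu=0$ thus makes $D'u$ primitive for the pair in (a) and $u$ primitive for the pair in (b).

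The first lemma is Nakano's integration by parts, with $\Omega$ in place of a power of a K\"ahler form.

\begin{lemma}\label{lem:energy}
For every $u\in\mathcal Z$,
\[
 \int_XQ_\Omega(D'u,D'u)\,dV+\int_XQ_{\Omega\wedge\theta}(u,u)\,dV=0.
\]
\end{lemma}
\begin{proof}
The form $\Omega\wedge\{D'u,u\}$ has bidegree $(n,n-1)$. By \eqref{eq:curv} and \eqref{eq:leibniz}, its exterior derivative is
\[
 \ii\,\Omega\wedge\theta\wedge\{u,u\}+(-1)^{s+1}\Omega\wedge\{D'u,D'u\}.
\]
Stokes' theorem gives
\[
 \int_X\Omega\wedge\{D'u,D'u\}=(-1)^s\ii\int_X\Omega\wedge\theta\wedge\{u,u\}.
\]
Multiply both sides by $c_{p+1,q}=(-1)^s\ii\,c_{p,q}$.
\end{proof}

\begin{lemma}[A priori estimate]\label{lem:estimate}
There is a constant $C$ such that every $u\in\mathcal Z$ satisfies
\begin{equation}\label{eq:estimate}
 \|u\|^2+\|D'u\|^2\le C\bigl(\|Tu\|^2+\|\db Tu\|^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
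On the unit sphere bundle of $\Lambda^{p+1,q}T^*X\otimes L^{-1}$, consider the open sets
\[
 \bigl\{\beta:Q_\Omega(\beta,\beta)+A\,|\Omega\wedge\lambda\wedge\beta|^2>0\bigr\}\qquad(A>0).
\]
They increase with $A$, and by (a) they cover this compact space. Hence one of them is the whole space. The same argument applies to (b). We obtain $A,\delta>0$ such that
\begin{align*}
 \delta|\beta|^2&\le Q_\Omega(\beta,\beta)+A\,|\Omega\wedge\lambda\wedge\beta|^2,\\
 \delta|\alpha|^2&\le Q_{\Omega\wedge\theta}(\alpha,\alpha)+A\,|\Omega\wedge\theta\wedge\lambda\wedge\alpha|^2
\end{align*}
at every point, for all $\beta$ of bidegree $(p+1,q)$ and $\alpha$ of bidegree $(p,q)$. Take $\beta=D'u$ and $\alpha=u$, add the two inequalities, and integrate. The terms involving $Q$ cancel by Lemma~\ref{lem:energy}. By \eqref{eq:dbarT}, the other terms on the right are $A\|Tu\|^2$ and $A\|\db Tu\|^2$.
\end{proof}

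\begin{lemma}[Regularity]\label{lem:regularity}
Let $w$ be a current of bidegree $(p,q)$ with values in $L^{-1}$. If $\db w=0$ and $Tw=0$, then $w=0$.
\end{lemma}
\begin{proof}
Let $\nabla$ be any connection on the bundle of $L^{-1}$-valued forms. By \eqref{eq:dbarT}, the current $w$ is annihilated by the first-order operator
\[
 Pw=\bigl(\db w,\ Tw,\ \nabla(\Omega\wedge\theta\wedge\lambda\wedge w)\bigr).
\]
We claim that $P$ has injective principal symbol. Write a nonzero real covector as $\zeta+\bar\zeta$, with $\zeta$ of type $(1,0)$. An element $\alpha$ of the kernel of the symbol at this covector satisfies
\begin{equation}\label{eq:symbol}
 \bar\zeta\wedge\alpha=0,\qquad
 \Omega\wedge\lambda\wedge\zeta\wedge\alpha=0,\qquad
 \Omega\wedge\theta\wedge\lambda\wedge\alpha=0.
\end{equation}
By the first equation, $\beta=\zeta\wedge\alpha$ is divisible by $\zeta\wedge\bar\zeta$. So is its conjugate, and hence $Q_\Omega(\beta,\beta)=0$. The second equation and (a) now give $\beta=0$. Thus $\zeta\wedge\alpha=\bar\zeta\wedge\alpha=0$, so $\alpha$ itself is divisible by $\zeta\wedge\bar\zeta$. Therefore $Q_{\Omega\wedge\theta}(\alpha,\alpha)=0$. The third equation and (b) give $\alpha=0$, which proves the claim.

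It follows that $P^*P$ is elliptic. Since $P^*Pw=0$, the current $w$ is smooth. Then $w\in\mathcal Z$, and Lemma~\ref{lem:estimate} gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $q=0$, then $T=0$ for degree reasons, and Lemma~\ref{lem:estimate} gives $\mathcal Z=0$.

Assume $q\ge1$. Let $f\in\mathcal Z$ be $\db$-harmonic for the chosen metrics. By Hodge theory it suffices to prove $f=0$. By \eqref{eq:estimate}, the linear functional
\[
 Tu\longmapsto(u,f)_{L^2}\qquad(u\in\mathcal Z)
\]
is well defined on $T\mathcal Z$ and bounded for the Sobolev norm $W^{1,2}$. By the Hahn--Banach theorem, it extends to all $L^{-1}$-valued $(n-q+1,n-p)$-forms of class $W^{1,2}$. Thus there is an $L^{-1}$-valued current $v$ of bidegree $(p,q-1)$ such that
\[
 (u,f)_{L^2}=\int_X\{Tu,v\}\qquad(u\in\mathcal Z).
\]
Put $w=\db v$. Integration by parts with the first identity in \eqref{eq:leibniz} yields
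\begin{equation}\label{eq:represent}
 (u,f)_{L^2}=(-1)^{s+1}\int_X\Omega\wedge\lambda\wedge\{u,w\}\qquad(u\in\mathcal Z).
\end{equation}

Let $\phi$ be a smooth $L^{-1}$-valued $(p,q-1)$-form, and take $u=\db\phi$. The left side of \eqref{eq:represent} is zero because $f$ is harmonic. The second identity in \eqref{eq:leibniz} then gives $\int_X\{\phi,Tw\}=0$. Since $\phi$ is arbitrary, $Tw=0$. Also $\db w=0$, so $w=0$ by Lemma~\ref{lem:regularity}. Taking $u=f$ in \eqref{eq:represent}, we obtain $\|f\|^2=0$.
\end{proof}

\begin{remark}
The bundle enters only through \eqref{eq:curv} and \eqref{eq:leibniz}. The theorem therefore also holds for $L^{-1}\otimes F$, where $F$ is any Hermitian flat vector bundle.
\end{remark}

\section{Proof of the vanishing theorems}\label{sec:proofs}

\subsection{Line bundles}

\begin{proof}[Proof of Theorem~\ref{main:vanishing}]
Put $m=p+q+1\le n$ and $l=\max\{p,q\}$. Then $m-l=\min\{p,q\}+1$, so the hypothesis says that $\theta$ is weakly $(m,l)$-positive at every point. Apply Theorem~\ref{thm:criterion} with $\Omega=\omega^{n-m}$ and $\lambda=\omega$. These forms are closed because $\omega$ is K\"ahler. Hypothesis (a) is the classical Hodge--Riemann relation in total degree $m$. Hypothesis (b) is Theorem~\ref{thm:li} with $\eta=\theta$.
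\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:uniform}(a)]
Put $N=n-\max\{p,q\}$ and $r=\min\{p,q\}+1$. The assumption is $N\ge(t+1)r$, and in particular $p+q<n$. By Lemma~\ref{lem:uniform}, $(a_1,\dots,a_N)\in\Gamma_r^N$. By \eqref{eq:weak}, this is the hypothesis of Theorem~\ref{main:vanishing}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordinary}]
Assume (a), and let $p+q<m$. The eigenvalues of $\theta$ lie in $\Gamma_m^n\subseteq\Gamma_{p+q+1}^n$. Deleting the $\max\{p,q\}$ largest of them and using (G2) gives \eqref{eq:hyp}. Hence Theorem~\ref{main:vanishing} applies.

For (b) we use the numerical criterion of Fu, Li, Zhang and Zhang, as stated in \cite[Theorem~7.5]{li}. It says that a real $(1,1)$-class contains a smooth closed form that is $m$-positive with respect to $\omega$ if and only if the class satisfies the inequalities in (b). By the $\partial\db$-lemma, $2\pi$ times such a representative of $c_1(L)$ is the curvature form of a Hermitian metric on $L$. This reduces (b) to (a).
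\end{proof}

\subsection{Vector bundles}

\begin{proof}[Proof of Corollary~\ref{cor:bundles}]
Let $\pi\colon X\to Y$ be the bundle of lines in $E$, with tautological bundle $\OO_\pi(-1)\subset\pi^*E$. Put
\[
 L=\OO_\pi(-1)\otimes\pi^*(\det E)^l,\qquad p'=n-p,\qquad q'=n-q.
\]
Serre duality and Le Potier's isomorphism \cite{lepotier} give
\[
 H^{p,q}\bigl(Y,E\otimes(\det E)^l\bigr)^*
 \simeq H^{p',q'}\bigl(Y,E^*\otimes(\det E)^{-l}\bigr)
 \simeq H^{p',q'}(X,L^{-1}).
\]

Let $\rho$ be the curvature form of $\det E$. For a unit vector $v\in E$, put $\rho_v=\langle\ii\,\Theta(E)v,v\rangle$. Since $E$ is Griffiths positive and $r\ge2$, we have $0<\rho_v<\rho$. The Chern connection splits the tangent space of $X$ at $[v]$ into horizontal and vertical parts. In this splitting, the curvature form of $\OO_\pi(-1)$ is $\xi=\rho_v-\omega_{\rm FS}$, where $\omega_{\rm FS}$ is the Fubini--Study form of the fiber. Hence
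\[
 \omega=\pi^*\rho-\xi=(\rho-\rho_v)+\omega_{\rm FS}
\]
is a K\"ahler form, and $L$ has curvature form $\theta=(l\rho+\rho_v)-\omega_{\rm FS}$. At a given point, $\theta$ has the eigenvalue $-1$ with multiplicity $r-1$. Its other $n$ eigenvalues are at least some number $\mu>l$.

Put $c=\min\{p',q'\}$ and $M=n-\max\{p',q'\}$, so that $M-c=p+q-n$. By Theorem~\ref{main:vanishing}, \eqref{eq:weak} and (G1), it suffices to show that the vector $b$ with $r-1$ coordinates $-1$ and $M$ coordinates $\mu$ lies in $\Gamma_{c+1}^{M+r-1}$. Let $b'=(1-r,0,\dots,0,\mu,\dots,\mu)$, with $r-2$ zeros. For $1\le j\le c+1$,
\[
 \sigma_j(b')=\binom M{j-1}\mu^{j-1}\Bigl(\frac{M-j+1}j\,\mu-(r-1)\Bigr).
\]
This is positive, since $(M-j+1)/j\ge(M-c)/(c+1)$ and $\mu(M-c)>(r-1)(c+1)$. The vector $b$ is an average of permutations of $b'$, so (G1) completes the proof.
\end{proof}

\section{Flag manifolds and the proof of sharpness}\label{sec:examples}

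Homogeneous bundles are a standard test for vanishing theorems; see for instance \cite{pls}. The case $p=0$, $d=1$ of the construction below is the example of Ottem \cite{ottem}.

\subsection{A family of homogeneous line bundles}
Fix $p\ge0$ and $d\ge1$, and put
\[
 e=2p+d,\qquad m=p+d+1.
\]
Let $F$ be the manifold of flags $U_1\subset U_2\subset\C^{e+2}$ with $\dim U_i=i$. Its dimension is $2e+1$. We also write $U_1,U_2$ for the tautological bundles, with their standard metrics. Define
\begin{equation}\label{eq:L0}
 L_0=(\det U_2^*)^m\otimes U_1^d,\qquad\text{so that}\qquad
 L_0^{-1}=U_1^{p+1}\otimes(U_2/U_1)^m.
\end{equation}

\begin{lemma}\label{lem:eigenvalues}
For every $\varepsilon>0$ there is a K\"ahler form on $F$ for which the curvature eigenvalues of $L_0$ are, at every point,
\[
 -d\quad(\text{once}),\qquad
 \frac{p+1}{1+\varepsilon}\quad(e\text{ times}),\qquad
 \frac m\varepsilon\quad(e\text{ times}).
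\]
\end{lemma}
\begin{proof}
The standard metric splits the tangent space of $F$ as
\[
 \operatorname{Hom}(U_1,U_2/U_1)\oplus
 \operatorname{Hom}(U_1,\C^{e+2}/U_2)\oplus
 \operatorname{Hom}(U_2/U_1,\C^{e+2}/U_2).
\]
The summands have dimensions $1,e,e$. Let $\chi_1$ and $\chi_2$ be the curvature forms of $U_1^*$ and $\det U_2^*$. They are the pullbacks of the standard K\"ahler forms of $\PP^{e+1}$ and of the Grassmannian of planes. For the Hilbert--Schmidt metric they are scalar on each summand and have no mixed terms. The scalars are $(1,1,0)$ for $\chi_1$ and $(0,1,1)$ for $\chi_2$. Thus $\chi_1+\varepsilon\chi_2$ is a K\"ahler form with scalars $(1,1+\varepsilon,\varepsilon)$. The curvature form $m\chi_2-d\chi_1$ of $L_0$ has scalars $(-d,p+1,m)$.
\end{proof}

\begin{lemma}\label{lem:cohomology}
We have $H^{p,3p+d}(F,L_0^{-1})\simeq\C$.
\end{lemma}
\begin{proof}
Let $B=\PP^{e+1}$, and let $\pi\colon F\to B$ send a flag to $U_1$. Then $F$ is the bundle of lines in
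\[
 G=\C^{e+2}/U_1=T_B(-1),
\]
and $G$ has rank $e+1=m+p$. We have $\OO_\pi(-1)=U_2/U_1$, so $L_0^{-1}=\pi^*\OO_B(-p-1)\otimes\OO_\pi(-m)$.

By Bott's formula \cite{bott}, $H^j(\PP^e,\Omega^i(-m))$ vanishes unless $j=e$ and $i>e-m=p-1$. The kernel of the surjection $\Omega_F^p\to\Omega_\pi^p$ has a filtration with quotients $\pi^*\Omega_B^{p-i}\otimes\Omega_\pi^i$ for $i<p$. After tensoring with $L_0^{-1}$, these quotients have no cohomology on any fiber of $\pi$. The Leray spectral sequence therefore gives
\begin{equation}\label{eq:leray}
 H^q(F,\Omega_F^p\otimes L_0^{-1})\simeq
 H^{q-e}\bigl(B,\ R^e\pi_*(\Omega_\pi^p(-m))\otimes\OO_B(-p-1)\bigr).
\end{equation}

Since $e-p=m-1$, relative Serre duality identifies $R^e\pi_*(\Omega_\pi^p(-m))$ with the dual of $\pi_*(\Omega_\pi^{m-1}(m))$. The $m$-th exterior power of the relative Euler sequence is
\[
 0\longrightarrow\Omega_\pi^m(m)\longrightarrow\pi^*\Lambda^mG^*
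 \longrightarrow\Omega_\pi^{m-1}(m)\longrightarrow0.
\]
Its first term has no cohomology on the fibers, again by Bott's formula. Hence $\pi_*(\Omega_\pi^{m-1}(m))\simeq\Lambda^mG^*$. Using $G^*=\Omega_B^1(1)$ and $\det G=\OO_B(1)$, we obtain
\[
 R^e\pi_*(\Omega_\pi^p(-m))\simeq\Lambda^mG\simeq\Lambda^pG^*\otimes\det G\simeq\Omega_B^p(p+1).
\]
The right side of \eqref{eq:leray} is thus $H^{q-e}(B,\Omega_B^p)$. It is one-dimensional for $q=e+p=3p+d$.
\end{proof}

\begin{example}\label{ex:seven}
Take $p=d=1$. Then $F$ is the seven-dimensional manifold of flags $U_1\subset U_2\subset\C^5$, and $L_0=(\det U_2^*)^3\otimes U_1$. For $\varepsilon=1/2$ the curvature eigenvalues are
\[
 \bigl(-1,\tfrac43,\tfrac43,\tfrac43,6,6,6\bigr).
\]
Thus $L_0$ is uniformly $1$-positive. The bidegree $(1,4)$ lies in the range \eqref{eq:girbau} for $t=1$, but $H^{1,4}(F,L_0^{-1})\simeq\C$.
\end{example}

\subsection{Completion of the proofs}

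\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $j=q-3p-d\ge0$, and let
\[
 X=F\times(\PP^1)^j,\qquad L=L_0\boxtimes\OO(2)^{\boxtimes j}.
\]
Then $\dim X=4p+2d+1+j=n$. Since $H^{0,1}(\PP^1,\OO(-2))\ne0$, Lemma~\ref{lem:cohomology} and the K\"unneth formula give $H^{p,q}(X,L^{-1})\ne0$.

On $F$, use the K\"ahler form of Lemma~\ref{lem:eigenvalues}. On each $\PP^1$, scale the Fubini--Study form so that the curvature eigenvalue of $\OO(2)$ is $m/\varepsilon$. The eigenvalues of $L$ are then $-d$ once, $(p+1)/(1+\varepsilon)$ with multiplicity $e$, and the larger number $m/\varepsilon$ with multiplicity $e+j$. Since $n-q-1=p+d\le e$, the $n-q$ smallest eigenvalues are as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:uniform}(b)]
We always have
\[
 \max\{p,q\}+(t+1)\bigl(\min\{p,q\}+1\bigr)\le q+(t+1)(p+1).
\]
Thus part (a) gives vanishing for $q\le n-(t+1)(p+1)$.

Suppose now that $q>n-(t+1)(p+1)$, and put $d=n-p-q-1$. Then $d\le t(p+1)-1$.

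First assume $d\ge1$. The hypothesis on $n$ gives
\[
 n\ge4p+2\bigl(t(p+1)-1\bigr)+1\ge4p+2d+1,
\]
which is equivalent to $q\ge3p+d$. Take $X$ and $L$ from Proposition~\ref{prop:sharp}. We have $a_1=-d$, and every other eigenvalue is at least $(p+1)/(1+\varepsilon)$. For small $\varepsilon$,
\[
 a_1+\dots+a_{t+1}\ge-d+\frac{t(p+1)}{1+\varepsilon}>0.
\]
Hence $L$ is uniformly $t$-positive and $H^{p,q}(X,L^{-1})\ne0$.

It remains to treat $d\le0$, that is, $p+q\ge n-1$. Let $C$ be a curve of genus two, and put
\[
 X=C^n,\qquad L=\OO_C\boxtimes K_C^{\boxtimes(n-1)}.
\]
For suitable product metrics, the curvature eigenvalues are $(0,1,\dots,1)$. Thus $L$ is uniformly $t$-positive. The group $H^{i,j}(C,\OO_C)$ is nonzero for all $i,j\in\{0,1\}$, and $H^{i,j}(C,K_C^{-1})$ is nonzero for all such $(i,j)\ne(0,0)$. Choose subsets $I,J\subseteq\{1,\dots,n\}$ with $|I|=p$, $|J|=q$ and $I\cup J\supseteq\{2,\dots,n\}$. On the $\nu$-th factor, take $i=1$ exactly when $\nu\in I$, and $j=1$ exactly when $\nu\in J$. The corresponding K\"unneth summand of $H^{p,q}(X,L^{-1})$ is nonzero.
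\end{proof}

\end{document}
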